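\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Isp}{I_{\rm spin}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\pf}{pfaff}

\title[Two spinor varieties and stable rational curves]{Intersections of two spinor varieties and stable rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

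\begin{abstract}
Sturmfels and Velasco placed the spectrum of the Cox ring of the blow-up of $\PP^{n-3}$ at $n$ points on a family of torus translates of the spinor variety, and conjectured that two translates cut it out. We show that this property characterizes these rings and their degenerations. Two translates with no common four-term equation intersect, inside the torus, in dimension at most $2n-2$. When the bound is attained, their projective intersection is a flat limit of Cox varieties, governed by a stable $n$-pointed rational curve. Conversely, the ideal of every flat limit that meets the torus is a sum of two spinor ideals. This includes the toric ideals of binary phylogenetic models.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Batyrev, proved in \cite{De,SS1}, places the universal torsor of a del Pezzo surface of degree $2$, $3$, $4$ or $5$ in the cone over a homogeneous space. Serganova and Skorobogatov \cite{SS2} went on to cut out the torsor by torus translates of that cone. For quartic surfaces one needs two translates of the spinor tenfold. Sturmfels and Velasco \cite{SV} carried this picture over to the blow-up $X_n$ of $\PP^{n-3}$ at $n\geq 5$ points in linearly general position. Their main theorem embeds the spectrum of ${\rm Cox}(X_n)$, which has dimension $2n-2$, in the cone $S^+$ over the even spinor variety, and it shows that the ideal of the image satisfies
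\begin{equation}\label{eq:SV}
I_X\,\supseteq\,\sum_{c\in\mathcal G(p)}a(c)\star \Isp .
\end{equation}
They conjectured that two of the summands generate $I_X$ when $X_n$ is generic, and they confirmed this by computer for $n\leq 8$.

In this paper we determine all varieties of this size that are cut out by two spinor varieties. The answer involves the whole moduli space $\overline M_{0,n}$ of stable rational curves, whose interior parametrizes the blow-ups $X_n$.

We work over an algebraically closed field $\kk$ of characteristic zero. The ideals above live in the ring $P=\kk[f_B: B\subseteq[n]\text{ even}]$, multigraded by $\deg f_B=e_0+\sum_{i\in B}e_i$. For a point $g$ in the torus $\TT=(\kk^*)^{2^{n-1}}$, the \emph{translate} $g\star I$ arises from $I$ by substituting $g_Bf_B$ for $f_B$. The ideal $I_X=I_{p,y}$ depends on the Gale dual $p$ of the $n$ points and on an auxiliary parameter $y\in\mathcal G(p)$; see Section~\ref{sec:det}. Now let $p$ and $y$ have entries in the field $\KK$ of Puiseux series in $t$. The flat limit of $I_{p,y}$ at $t=0$ is an ideal of $P$. We call it a \emph{stable Cox ideal} if it contains no monomial. Constant $p$ and $y$ give back the ideals $I_X$.

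\begin{theorem}\label{thm:main}
Let $I\subset P$ be a prime ideal with the same multigraded Hilbert function as $I_X$. Then $I$ is the sum of two translates of $\Isp$ if and only if $I$ is a translate of a stable Cox ideal.
\end{theorem}

Each direction has a sharper form. The first one also identifies all translates of $S^+$ that contain a given limit.

\begin{theorem}\label{thm:two}
Every stable Cox ideal $I$ is prime. The set $\cZ(I)=\{g\in\TT: g\star\Isp\subseteq I\}$ is an irreducible variety of dimension $2n-2$, and
\[ I\,=\,g\star\Isp+g'\star\Isp\qquad\text{for general }g,g'\in\cZ(I).\]
If $I=I_X$, then $\cZ(I)$ consists of the nonzero multiples of the vectors $a(c)$.
\end{theorem}

Already the constant case turns \eqref{eq:SV} into an equality, and it gives $I_X=\Isp+a(c)\star\Isp$ for every $X_n$ and general $y,c$, as conjectured in \cite{SV}.

The converse needs no assumption on primality or Hilbert functions. The simplest elements of $\Isp$ are the \emph{four-term quadrics}: these are $f_\emptyset f_{1234}-f_{12}f_{34}+f_{13}f_{24}-f_{14}f_{23}$ and its images under the Weyl group. We call $g\star\Isp$ and $g'\star\Isp$ \emph{independent} if, for every four-term quadric, its translates by $g$ and by $g'$ are not proportional.

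\begin{theorem}\label{thm:converse}
Suppose that $\Isp$ and $a\star\Isp$ are independent, and let $J$ be their sum. Then $V(J)\cap\TT$ has dimension at most $2n-2$. If equality holds, then the saturation of $J$ by the irrelevant ideal is a stable Cox ideal. This saturation is the ideal $I_X$ of a blow-up if and only if the monomials of each four-term quadric take four distinct values at $a$.
\end{theorem}

Example~\ref{ex:big} shows that independence cannot be dropped. Here are two consequences.

\begin{cor}\label{cor:main}
{\rm (a)} The toric ideal of the binary Jukes--Cantor model on any trivalent tree with $n$ leaves is the sum of two translates of $\Isp$.

{\rm (b)} Let $I$ be a stable Cox ideal and let $g,g'\in\cZ(I)$ be arbitrary. Then $I$ is the saturation of $g\star\Isp+g'\star\Isp$ if and only if these two translates are independent.
\end{cor}

For del Pezzo surfaces, the variety $\cZ(I)$ and the independence condition were introduced in \cite[\S 2]{SS2}. The models in part (a) were studied by Buczy\'nska and Wi\'sniewski \cite{BW}, and Sturmfels and Xu \cite{SX} showed that they are degenerations of ${\rm Cox}(X_n)$. Manon \cite{Man} used conformal blocks to extend these Cox rings to a flat family over $\overline M_{0,n}$ and to degenerate them further along the nodes. Our Section~\ref{sec:trees} is modeled on these works.

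Section~\ref{sec:det} sets up notation and two identities for determinants. In Section~\ref{sec:quad} we prove that $I_X$ is generated by quadrics for every configuration; the generic case is in \cite{SX}. Section~\ref{sec:trees} attaches a stable curve to each stable Cox ideal. In Section~\ref{sec:cube} we count quadrics, by induction on the components of that curve, and deduce Theorem~\ref{thm:two}. In Section~\ref{sec:converse} we reconstruct the curve from the vector $a$ and prove the remaining statements.

\section{Determinants, pfaffians and quadratic degrees}\label{sec:det}

In this section we recall the constructions of \cite{SV} and derive two lemmas about them. We write $B+C$ for the symmetric difference of two sets, and $B+i$ for $B+\{i\}$. Vectors indexed by even sets are multiplied coordinatewise. Let $T\subset\TT$ be the subtorus of all vectors $(t_0\prod_{i\in B}t_i)_B$. It fixes every multihomogeneous ideal.

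On the chart $f_\emptyset=1$, the scheme $S^+$ is the graph of the subpfaffians of a skew-symmetric matrix $(f_{ij})$. Globally, $S^+$ is the zero set of the \emph{Wick quadrics}
\begin{equation}\label{eq:wick}
\sum_{j=1}^{2s}(-1)^jf_{\sigma+i_j}f_{\tau+i_j},\qquad \sigma,\tau\text{ odd},\quad\sigma+\tau=\{i_1<\dots<i_{2s}\};
\end{equation}
see \cite{We} and \cite[\S 6]{SV}. Hence $\Isp$ is invariant under $f_B\mapsto f_{B+C}$ for every even $C$.

A quadratic multidegree is given by a pair $(D,L)$ of disjoint sets with $|D|=2s$. Its monomials are $f_{L+A}f_{L+D+A}$, where $A\subseteq D$ and $|A|\equiv|L|$ mod $2$. If $s=2$, we call it a \emph{quartet degree}. In such a degree, $\Isp$ is spanned by one four-term quadric.

Fix distinct scalars $p_1,\dots,p_n$, where we now allow any $n\geq3$. Put $p_{ij}=p_j-p_i$ and $\Delta_B=\prod_{i<j\in B}p_{ij}$. Let $x$ be a $2\times n$ matrix with columns $x_i=(\xi_i,\zeta_i)$ and minors $x_{ij}$. For $m\geq 0$ and $|B|=m+2b$ we define
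\[
\Psi^m_B(x)\,=\,\det\bigl(\xi_i,\ \xi_ip_i,\ \dots,\ \xi_ip_i^{m+b-1},\ \zeta_i,\ \zeta_ip_i,\ \dots,\ \zeta_ip_i^{b-1}\bigr)_{i\in B}
\]
if $b\geq0$, and $\Psi^m_B=0$ if $b<0$. Let $W^m$ be the closure of the cone over the vectors $\Psi^m(x)$. We abbreviate $\Psi=\Psi^0$ and $Y_p=W^0$, and we write $I_p$ for the ideal of $Y_p$. Okada's identity (\cite{Ok}, \cite[Theorem 3.1]{SV}) and the bi-Pl\"ucker expansion \cite[Lemma 5.3]{SV} state that
\begin{align}
\pf\bigl(x_{ij}y_{ij}/p_{ij}\bigr)_{i,j\in B}&\,=\,\Psi_B(x)\Psi_B(y)/\Delta_B,\label{eq:okada}\\
\Psi_B(x)&\,=\,\pm\det\bigl(x_{ij}/p_{ij}\bigr)_{i\in B',\,j\in B''}\prod_{i\in B',\,j\in B''}p_{ij},\label{eq:bipl}
\end{align}
for any splitting $B=B'\sqcup B''$ into halves. In particular $\Psi_B$ is a polynomial in the minors $x_{ij}=\Psi_{ij}(x)$, so every point of $Y_p$ with $f_\emptyset=1$ has the form $\Psi(x)$.

Let $\mathcal G(p)$ be the set of matrices $y$ with $\Psi(y)\in\TT$, and put $\eta(y)=\Psi(y)/\Delta$. By \eqref{eq:okada} we have $\eta(y)\star\Isp\subseteq I_p$. The objects in \eqref{eq:SV} are $I_{p,y}=\eta(y)^{-1}\star I_p$ and $a(c)=\Psi(c)/\Psi(y)$.

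For a tree with leaf set $[n]$, let $E(B)$ be the set of edges that split $B$ into two odd sets. The \emph{Jukes--Cantor ideal} of a trivalent tree is the kernel of $f_B\mapsto t_0\prod_{e\in E(B)}t_e$.

\begin{lemma}\label{lem:hilbert}
For all $p$, the ideal $I_p$ has the multigraded Hilbert function of any Jukes--Cantor ideal. The ring $P/I_p$ has Krull dimension $2n-2$, and its component of degree $(D,L)$ has dimension $2^{s-1}$ if $|D|=2s>0$.
\end{lemma}

\begin{proof}
Let $n\geq5$. The isomorphism $P/I_p\cong{\rm Cox}(X_n)$ of \cite[Lemma 5.1]{SV} rests on the generation of the Cox ring by the sections of $(-1)$-divisors. By \cite[Theorem 1.2]{CT} this holds for any $n$ distinct points on a rational normal curve, hence for all $p$. So each value of the Hilbert function is both the dimension of a space of sections and the rank of a matrix depending on $p$. It is thus upper and lower semicontinuous, and therefore constant. For generic $p$ the assertions are in \cite[\S 7]{SX} and \cite[Theorem 5.4, Lemma 7.3]{SV}. For $n=3,4$, restrict the case $n=5$ to the degrees that avoid the extra indices.
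\end{proof}

\begin{lemma}\label{lem:exchange}
Let $B,B'$ be even sets with $|B+B'|=2s$, let $j\in B+B'$, and let $R$ consist of any $s$ other elements of $B+B'$. Modulo $I_p$, the monomial $f_Bf_{B'}$ is a linear combination of the monomials $f_{B+j+l}f_{B'+j+l}$ with $l\in R$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an odd set. Adjoin to it a new index, with column $w$ and parameter $z$. The resulting determinant $\Psi$ has the form $\det(v_\sigma(z),w)$, where the vector $v_\sigma(z)$ has degree at most $(|\sigma|-1)/2$ in $z$. For $i\notin\sigma$ we have $\det(v_\sigma(p_i),x_i)=\pm\Psi_{\sigma+i}$. For $i\in\sigma$, rewriting the columns in powers of $p_l-p_i$ gives
\[ v_\sigma(p_i)\,=\,\pm\prod_{l\in\sigma+i}(p_l-p_i)\cdot\Psi_{\sigma+i}\cdot x_i.\]
Take $\sigma=B+j$ and $\tau=B'+j$. The polynomial $\det(v_\sigma(z),v_\tau(z))$ has degree at most $s-1+|\sigma\cap\tau|$, and it vanishes at $p_i$ for $i\in\sigma\cap\tau$. Removing these roots leaves a polynomial of degree at most $s-1$. Its value at $p_i$, for $i\in\sigma+\tau$, is $\Psi_{\sigma+i}\Psi_{\tau+i}$ times a nonzero scalar that does not depend on $x$. Now apply Lagrange interpolation at the points $p_l$, $l\in R$.
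\end{proof}

A \emph{twist by $C$} is a linear map of the form $(\rho f)_B=c_Bf_{B+C}$ with all $c_B\neq0$.

\begin{lemma}\label{lem:twist}
For all $i\in[n]$ and $m\geq0$ there is a twist $\rho$ by $\{i\}$ with $\rho W^{m+1}\subseteq W^m$. For $m=0$ this inclusion is an equality.
\end{lemma}

\begin{proof}
Suppose $x_i=(0,1)$. Define $x'$ by $x'_i=(1,0)$ and $x'_l=(\xi_l,(p_l-p_i)\zeta_l)$ for $l\neq i$. Rewrite the columns in powers of $p_l-p_i$ and expand along row $i$. This gives
\[
\Psi^{m+1}_{B+i}(x')=\pm\Psi^m_B(x)\ \text{ if } i\in B,\qquad
\Psi^{m+1}_{B+i}(x')=\pm\Psi^m_B(x)\prod_{l\in B}(p_l-p_i)\ \text{ if } i\notin B.
\]
These formulas define $\rho$. A general matrix is brought into the form $x'$ by subtracting a multiple of $\xi$ from $\zeta$, which fixes $\Psi^{m+1}$, and by rescaling a column, which acts through $T$. This proves the inclusion. For $m=0$, the condition $x_i=(0,1)$ can be achieved for general $x$ by the action of ${\rm SL}_2$, which fixes $\Psi$.
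\end{proof}

A \emph{stratum of type $(C,m)$} is a subvariety of $Y_p$ of the form $\rho W^m$, where $\rho$ is a twist by $C$. It is irreducible. The coordinate $f_B$ vanishes on it if $|B+C|<m$, and it does not vanish identically if $|B+C|=m$. By Lemma~\ref{lem:twist}, such a stratum contains strata of type $(C,m+2)$ and of type $(C+C',m+|C'|)$ for every $C'$. Moreover, $Y_p$ itself has type $(C,0)$ for all even $C$ and type $(C,1)$ for all odd $C$. So strata of all types with $|C|\equiv m$ mod $2$ exist.

\section{Quadratic generation for all configurations}\label{sec:quad}

The components of a stable curve carry arbitrary configurations, so we need the generators of $I_p$ for all $p$. In this section we find them by an induction over the strata. It is in the spirit of the principal radical systems of \cite{HE}, and of the restriction to exceptional divisors in \cite{CT}.

\begin{theorem}\label{thm:quad}
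Let $Q$ be the ideal generated by the quadrics in $I_p$. The ideal of a stratum of type $(C,m)$ is $Q(C,m)=Q+\langle f_B:|B+C|<m\rangle$. In particular, $I_p=Q$.
\end{theorem}

\begin{proof}
Let $\phi$ be a multihomogeneous form of degree $d$ that vanishes on the stratum $W$. We show $\phi\in Q(C,m)$ by induction on $d$ and, for fixed $d$, by descending induction on $m$. The cases $d=0$ and $m>n$ are trivial. Renaming $f_B$ as $f_{B+C}$ does not affect Lemma~\ref{lem:exchange}. So we may assume that $C=\emptyset$ and that the index sets have the parity of $m$. Let $L$ be the set of indices that occur in all $d$ factors of a monomial of $\phi$. It depends only on the multidegree.

Since $W$ contains a stratum of type $(\emptyset,m+2)$, induction gives
\begin{equation}\label{eq:phi}
\phi\,\equiv\sum_{|B|=m,\ B\supseteq L}f_B\,\phi_B\quad\bmod Q(\emptyset,m),
\end{equation}
with all summands of the same multidegree as $\phi$. We say that one $m$-set \emph{precedes} another if it contains the least element of their symmetric difference. Let $B$ be the last set with $\phi_B\neq0$. It suffices to rewrite $f_B\phi_B$, modulo $Q(\emptyset,m)$, using only preceding sets.

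If $B=L$, then \eqref{eq:phi} has one term, so $\phi_B$ vanishes on $W$ and we are done by induction on $d$. Otherwise let $j=\max(B\setminus L)$ and $C'=\{i<j:i\notin B\}$. Choose a stratum $W'\subseteq W$ of type $(C',m+|C'|)$. Every $m$-set that contains $L$ and precedes $B$ meets $C'$, so its variable vanishes on $W'$. The variable $f_B$ does not vanish on $W'$. Hence $\phi_B$ does, and $\phi_B\in Q(C',m+|C'|)$ by induction on $d$. We may therefore replace $\phi_B$ by a monomial that has a factor $f_{B'}$ with
\begin{equation}\label{eq:near}
|B'+C'|\,<\,m+|C'|.
\end{equation}

We may also assume $j\notin B'$. Indeed, if $j\in B'$, then another factor $f_{B''}$ of this monomial has $j\notin B''$, because $j\notin L$. Lemma~\ref{lem:exchange}, applied to $f_{B'}f_{B''}$, replaces $B'$ by sets $B'+j+l$. These avoid $j$, and they still satisfy \eqref{eq:near} because $j\notin C'$.

If $|B'|<m$, there is nothing left to do. Let $|B'|=m+2b$ with $b\geq0$, and let $|B+B'|=2s$. Then $|B\setminus B'|=s-b$, and \eqref{eq:near} says that $|B'\cap C'|\geq b+1$. Apply Lemma~\ref{lem:exchange} to $f_Bf_{B'}$, where $R$ consists of the $s-b-1$ elements of $B\setminus B'$ other than $j$ and of $b+1$ elements of $B'\cap C'$. For $l$ of the first kind we have $|B+j+l|=m-2$. For $l$ of the second kind, $B+j+l$ is an $m$-set that precedes $B$. This is the required rewriting.
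\end{proof}

\section{Stable curves and degenerations of the Cox ring}\label{sec:trees}

In this section we show that each stable Cox ideal degenerates to an ideal glued from smaller Cox ideals.

A stable $n$-pointed rational curve $\cC$ is given by a tree $\cT$ with leaf set $[n]$ and no vertex of degree two, together with a configuration $p^v$ of distinct points on the line for each interior vertex $v$. The points of $p^v$ are indexed by the edges at $v$. For even $B$, let $B_v$ be the even set of edges of $E(B)$ at $v$. We define $Y_\cC$ as the closure of the set of all vectors
\[ f_B\,=\,\prod_v f^v_{B_v},\qquad f^v\in Y_{p^v}.\]
Its ideal $I_\cC$ is prime, and it is the Jukes--Cantor ideal when $\cT$ is trivalent.

\begin{lemma}\label{lem:tfp}
The ideal $I_\cC$ is generated by quadrics, and it has the same multigraded Hilbert function as $I_p$.
\end{lemma}

\begin{proof}
Cut $\cC$ at a node $e$ into $\cC_1$ and $\cC_2$. Grade the rings of $Y_{\cC_1}$ and $Y_{\cC_2}$ by giving a variable the degree $(1,0)$ if its index set contains $e$, and $(0,1)$ otherwise. The ring of $Y_\cC$ is the direct sum of the tensor products of their components of equal degree. This is a toric fiber product over linearly independent degrees. By \cite[\S 2]{Su}, its ideal is generated by quadratic binomials and by degree-preserving lifts of generators of $I_{\cC_1}$ and $I_{\cC_2}$. So the first claim follows from Theorem~\ref{thm:quad}. The description also shows that the multigraded Hilbert function depends only on those of the ideals $I_{p^v}$. By Lemma~\ref{lem:hilbert} we may thus replace each vertex by a trivalent tree, and the second claim follows.
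\end{proof}

We use initial ideals over $\KK$ as in \cite[\S 2]{SpSt} and \cite[\S 2.4]{MS}. The flat limit of $I$ is $\ini_0(I)$. Passing to $\ini_\omega(I)$ preserves the Hilbert function. For rational $\omega$, the zeros of $\ini_\omega(I)$ in the torus are the leading coefficient vectors of the zeros of $I$ with valuation $\omega$. We have $\ini_w(\ini_\omega I)=\ini_{\omega+\epsilon w}(I)$ for small $\epsilon>0$. A homogeneous ideal is prime, or generated by quadrics, as soon as one of its initial ideals is.

Configurations over $\KK$ have the following standard description. Give the edges of $\cT$ rational lengths $r_e$, positive on interior edges. At each interior vertex $v$, choose pairwise independent vectors $x^v_e\in\kk^2$ and place a copy of $\KK^2$. Orient each interior edge $e$, say from $v$ to $v'$, and identify the two copies by a matrix $\gamma_e\in{\rm SL}_2(\KK)$ such that $t^{r_e}\gamma_e$ reduces to the map $w\mapsto\det(x^v_e,w)\,x^{v'}_e$. If the edge $e$ joins the leaf $i$ to $v$, choose $x_i$ so that $t^{r_e}x_i$ reduces to $x^v_e$. Multiplying along the path $[i,j]$ gives
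\begin{equation}\label{eq:plumb}
x_{ij}\,=\,\pm\, t^{-\sum_{e\in[i,j]}r_e}\Bigl(\prod_{v\in[i,j]}x^v_{ee'}+\text{higher terms}\Bigr).
\end{equation}
Here the path enters $v$ by $e$ and leaves by $e'$, and the sign depends only on the orientations. Up to ${\rm SL}_2(\KK)$, every $2\times n$ matrix with nonzero minors arises in this way. Namely, $\cT$ is the subtree of the Bruhat--Tits tree spanned by the $n$ points, and the $x^v$ are the components of their stable limit.

From now on, let $p$ be a configuration over $\KK$ with stable limit $\cC$, tree $\cT$ and edge lengths $\ell$. A rational vector $r=(r_e)$ is \emph{admissible} if $0\leq r_e\leq\ell_e$ on all interior edges. We say that $x$ \emph{has lengths $r$} if $\val x_{ij}=-\sum_{e\in[i,j]}r_e$ for all $i\neq j$.

For each even $B$, fix a decomposition of $E(B)$ into edge-disjoint oriented paths between leaves. Let $B'$ and $B''$ be the sets of initial and final leaves, and put $\Pi_B=\prod_{i\in B',j\in B''}p_{ij}$. We define
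\[
\omega_r(B)\,=\,\val\Pi_B+\sum_{e\in E(B)}(\ell_e-r_e)\qquad\text{and}\qquad I_r\,=\,\ini_{\omega_r}(I_p).
\]
Suppose that $b'$ elements of $B'$ and $b''$ elements of $B''$ lie on one side of an edge $e$. Then $\ell_e$ occurs in $\val(\Delta_B/\Pi_B^2)$ with coefficient $(b'-b'')^2$. This number is $1$ for $e\in E(B)$ and $0$ otherwise. Hence
\begin{equation}\label{eq:dual}
\omega_r+\omega_{\ell-r}\,=\,\val\Delta .
\end{equation}

\begin{lemma}\label{lem:initial}
Let $r$ be admissible. If $x$ has lengths $r$, then $\val\Psi_B(x)\geq\omega_r(B)$. Some initial ideal of $I_r$ is a translate of $I_\cC$, so $I_r$ is prime and generated by quadrics. If $0<r_e<\ell_e$ on all interior edges, then $I_r$ itself is a translate of $I_\cC$.
\end{lemma}

\begin{proof}
We have $\val(x_{ij}/p_{ij})=\sum_{e\in[i,j]}(\ell_e-r_e)$. The paths of any bijection $B'\to B''$ use each edge of $E(B)$ at least once, and each leaf edge of $B$ exactly once. So \eqref{eq:bipl} gives the inequality.

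Suppose $0<r_e<\ell_e$ on interior edges, and build $x$ as in \eqref{eq:plumb} from general $x^v$. A bijection contributes to the coefficient of $t^{\omega_r(B)}$ in \eqref{eq:bipl} exactly when its paths use each edge of $E(B)$ once and no other edge. The direction in which an edge is used is then forced. Such a bijection amounts to a choice, at each $v$, of a bijection from the incoming to the outgoing edges of $B_v$. A transposition at one vertex changes the global bijection by a transposition. So the sum factors into one determinant for each vertex. By \eqref{eq:plumb} for $x$ and $p$, and by \eqref{eq:bipl} for $p^v$, the coefficient equals
\begin{equation}\label{eq:lead}
c_B\prod_v\Psi_{B_v}(x^v),
\end{equation}
where $c_B\neq0$ does not depend on $x$. Thus $I_r$ is contained in a translate of $I_\cC$, and Lemma~\ref{lem:tfp} forces equality.

For any admissible $r$, the vector $r'=r+\epsilon(\ell/2-r)$ satisfies the strict inequalities, and $I_{r'}$ is an initial ideal of $I_r$ for small rational $\epsilon>0$.
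\end{proof}

\begin{prop}\label{prop:limits}
If the limit of $I_{p,y}$ contains no monomial, then it is a translate of $I_r$ for some admissible $r$. For every stable curve $\cC$, the ideal $I_\cC$ is a translate of a stable Cox ideal.
\end{prop}

\begin{proof}
Lift a zero of the limit that lies in $\TT$. This gives $x$ over $\KK$ such that all coordinates of $\Psi(x)\eta(y)$ have valuation zero. In particular, $\val x_{ij}+\val y_{ij}=\val p_{ij}$. For any four indices, the minimum of $\val(x_{ij}x_{kl})$ over the three pairings is attained at least twice, and likewise for $y$. So some pairing is minimal for both, and then every pairing that is minimal for $p$ is minimal for both. These conditions say that $\val x$ and $\val y$ lie in the closed cone of $\cT$ in the tropical Grassmannian \cite[\S 4]{SpSt}. Hence $x$ has admissible lengths $r$, and $y$ has lengths $\ell-r$.

By \eqref{eq:dual}, the inequalities of Lemma~\ref{lem:initial} for $x$ and $y$ must both be equalities. So $\val\eta(y)=-\omega_r$, and the limit of $\eta(y)^{-1}\star I_p$ is a translate of $I_r$.

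Given $\cC$, choose $p$ with stable limit $\cC$, and build $y$ with lengths $\ell/2$ from general $y^v$. Then $\val\eta(y)=-\omega_{\ell/2}$ by \eqref{eq:dual} and \eqref{eq:lead}. So the limit of $I_{p,y}$ is a translate of $I_\cC$.
\end{proof}

\section{Wick relations on a cube}\label{sec:cube}

In this section we count the quadrics in a sum of two spinor ideals, and we prove Theorem~\ref{thm:two}. We repeatedly use that the solution space of a linear system can only grow in dimension when the coefficients are specialized.

Let $\Omega_D$ be the adjacency operator of the cube of subsets of $D$, so $(\Omega_Dh)(A)=\sum_{i\in D}h(A+i)$. As a sum of commuting involutions, it is diagonalizable. Fix a degree $(D,L)$ with $|D|=2s>0$. A vector $f$ defines the function $\theta_f(A)=f_{L+A}f_{L+D+A}$ on the subsets $A\subseteq D$ with $|A|\equiv|L|$. Let $\cK(f,f')$ be the space of functions $h$ on these subsets such that
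\[ \Omega_D(\theta_fh)\,=\,\Omega_D(\theta_{f'}h)\,=\,0.\]
A linear form on $P_{(D,L)}$ is a function of $A$. Multiply it by $\prod_{i_j\in A}(-1)^j$ to remove the signs in \eqref{eq:wick}. This shows, for $f,f'\in\TT$, that
\begin{equation}\label{eq:bound}
\dim\bigl(P/(f\star\Isp+f'\star\Isp)\bigr)_{(D,L)}\,\leq\,\dim\cK(f,f').
\end{equation}

\begin{prop}\label{prop:count}
For every stable curve $\cC$ and general $f,f'\in Y_\cC$, we have $\dim\cK(f,f')\leq2^{s-1}$.
\end{prop}

Fix $e\in D$ and put $D_0=D\setminus\{e\}$. Deleting $e$ identifies the subsets of $D$ of a given parity with all subsets of $D_0$, and it turns $\Omega_D$ into $\Omega_{D_0}+1$. In the next lemma this $1$ is replaced by arbitrary operators, which will represent the rest of the curve.

\begin{lemma}\label{lem:key}
Let $N,N'$ be endomorphisms of a finite-dimensional vector space $G$, and let $G^\pm=\{g\in G:Ng=N'g=\pm g\}$. For any configuration $p$ over $\kk$ and general $f,f'\in Y_p$, the functions $h:2^{D_0}\to G$ with
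\begin{equation}\label{eq:system}
(\Omega_{D_0}+N)(\theta_fh)=0,\qquad(\Omega_{D_0}+N')(\theta_{f'}h)=0
\end{equation}
form a space of dimension at most $2^{s-1}(\dim G^++\dim G^-)$.
\end{lemma}

\begin{proof}
If $s=1$, then $\theta_f$ and $\theta_{f'}$ are constant, and we decompose $h$ into eigenvectors of $\Omega_{D_0}$. Let $s\geq2$. Translating $p$ does not change $\Psi$, so we assume $p_e=0$. Write $h_j$ for the restriction of $h$ to sets of size $j$. We use the operators
\[
(Eh)(A)=\sum_{i\in A}h(A+i),\quad (Fh)(A)=\!\sum_{i\in D_0\setminus A}\!h(A+i),\quad (F_1h)(A)=\!\sum_{i\in D_0\setminus A}\!p_ih(A+i),
\]
and the operator $H$ of multiplication by $\sum_{i\in A}p_i-\sum_{i\in D_0\setminus A}p_i$. Then $\Omega_{D_0}=E+F$. The operators $E,F$ generate an action of $\mathfrak{sl}_2$ in which $h_j$ has weight $2j-2s+1$. From $[F,H]=2F_1$ and $[E,F_1]=H$ we get
\begin{equation}\label{eq:comm}
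[F,H^2]\,=\,2\,[E,F_1^2].
\end{equation}

\emph{Step 1: two special families.} For $A\subseteq D_0$, let $\hat A$ be that one of $A$ and $A+e$ whose size has the parity of $s$. Take a stratum of type $(L,s-2)$ or $(L+e,s-2)$, according to parity. Its points show that, for each $x$, some $\theta_f$ equals
\[ u_x(A)\,=\,\frac{\Psi^{s-2}_{\hat A}(x)}{\Delta_{\hat A}}\cdot\frac{\Psi^{s-2}_{D+\hat A}(x)}{\Delta_{D+\hat A}}\]
times a fixed nowhere vanishing function. We absorb that function into $h$. Note that $u_x(A)=0$ unless $|\hat A|\in\{s-2,s,s+2\}$. With $\pi_B=\prod_{i\in B}p_i$, the ratio $\Psi^{s-2}_B(x)/\Delta_B$ takes the following values:
\[
\begin{array}{l|ccc}
 & |B|=s-2 & |B|=s & |B|=s+2\\ \hline
{\rm (i)}\ \ x_i=(1,\ p_i^s+\lambda p_i^{s-1}) & 1 & \lambda+\sum_{i\in B}p_i & 1\\
{\rm (ii)}\ x_i=(p_i,\ 1+\epsilon p_i^s) & \pi_B & (-1)^{s-1}+\epsilon\pi_B & (-1)^s\epsilon
\end{array}
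\]
In case (i), $u_x=1$ on sets of size $s-2$ and $s+1$, and $u_x=\mu-H^2/4$ on sets of size $s-1$ and $s$. Here $\mu=(\lambda+\frac12\sum_{i\in D}p_i)^2$ is an arbitrary scalar. In case (ii), $u_x=1+O(\epsilon)$ on sets of size $s-1$ and $s$, and $u_x=O(\epsilon)$ elsewhere. More precisely, $u_x(A)=(-1)^s\epsilon\pi_A$ for $|A|=s-2$, and $u_x(A)=0$ for $|A|<s-2$ because $p_e=0$.

\emph{Step 2: specializing $f'$.} Keep $f$ general and take $f'$ from family (ii). Consider the second equation of \eqref{eq:system} on sets of size $s-3,\dots,s+1$. Divide the part of size $s-3$ by $\epsilon$, and let $\epsilon\to0$. Since $p_i\neq0$ for $i\in D_0$, we obtain
\begin{equation}\label{eq:limit}
F_1h_{s-2}=0,\quad Fh_{s-1}=0,\quad N'h_{s-1}=-Fh_s,\quad N'h_s=-Eh_{s-1},\quad Eh_s=0.
\end{equation}
The first equation of \eqref{eq:system} is a three-term recurrence for the $h_j$. It determines $h$ from $h_{s-1}$ and $h_s$, because $\theta_f$ vanishes nowhere, $E$ is injective in negative weights, and $F$ is injective in positive weights. So it suffices to bound the space of quadruples $(h_{s-2},h_{s-1},h_s,h_{s+1})$ that satisfy \eqref{eq:limit} and the first equation of \eqref{eq:system} on sets of size $s-1$ and $s$.

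\emph{Step 3: specializing $f$.} In this smaller system we take $f$ from family (i), with $\mu$ general. By \eqref{eq:comm} and \eqref{eq:limit}, the equation on sets of size $s-1$ becomes
\[
E\bigl(h_{s-2}-\tfrac12F_1^2h_s\bigr)+\bigl(\mu-\tfrac14H^2\bigr)(N-N')h_{s-1}\,=\,0.
\]
The space of weight $-1$ is the direct sum of the kernel of $F$ and the image of $E$, and $(N-N')h_{s-1}$ lies in the first summand. Project onto that summand. For all but finitely many $\mu$ we get $(N-N')h_{s-1}=0$, and then $h_{s-2}=\frac12F_1^2h_s$. The equation on sets of size $s$ is the mirror image under complementation. It gives $(N-N')h_s=0$, and it determines $h_{s+1}$ from $h_{s-1}$.

By \eqref{eq:limit} we have $EFh_s=h_s$ and $FEh_{s-1}=h_{s-1}$. Hence $h_{s-1}=-N'Fh_s$, so $h_s$ determines the quadruple. We also get $N'^2h_s=h_s$ and $(N-N')N'h_s=-E(N-N')h_{s-1}=0$. Therefore $h_s$ takes its values in $G^+\oplus G^-$. Since $F_1h_{s-2}=0$, it lies in $U\otimes(G^+\oplus G^-)$, where $U$ is the space of scalar functions $u$ on $s$-subsets of $D_0$ with $Eu=0$ and $F_1^3u=0$.

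\emph{Step 4: $\dim U\leq2^{s-1}$.} View $u\in U$ as the multi-affine form $\sum_A u(A)\prod_{i\in A}w_i$, so that $F=\sum\partial_i$ and $F_1=\sum p_i\partial_i$. As $u$ is a highest weight vector of weight $1$, we have $F^2u=0$. Hence $\tilde u=u-w_eFu$ is killed by $\sum_{i\in D}\partial_i$ and by $(\sum_{i\in D}p_i\partial_i)^3$. So $\tilde u$ is a form of degree $s$ on $\PP(\kk^D/(1,\dots,1))=\PP^{2s-2}$. It has multiplicity at least $s-1$ at the $2s$ coordinate points, and at least $s-2$ at the point $(p_i)_{i\in D}$. These $2s+1$ points are in linearly general position because the $p_i$ are distinct. By \cite[Lemma 2.1]{SV}, such forms make up the component of ${\rm Cox}(X_{2s+1})$ in the degree of $f_\emptyset f_{\{1,\dots,2s\}}$. It has dimension $2^{s-1}$ by Lemma~\ref{lem:hilbert}.
\end{proof}

\begin{remark}
The condition $F_1^3u=0$ is the familiar equation for $\mathfrak{sl}_2$ conformal blocks of level two; see \cite{Be}.
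\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
If $\cC$ is smooth, apply Lemma~\ref{lem:key} with $G=\kk$ and $N=N'=1$. Otherwise we use induction on the number of components. Cut $\cC$ at a node $e$ into a smooth curve $\cC_1$ and a stable curve $\cC_2$. This splits $D=D_1\sqcup D_2$, and likewise $L$ and $A$. We have $\Omega_D=\Omega_1+\Omega_2$ with $\Omega_i=\Omega_{D_i}$. The parametrization of $Y_\cC$ gives $\theta_f(A)=\theta_1(A_1)\theta_2(A_2)$ and $\theta_{f'}(A)=\theta'_1(A_1)\theta'_2(A_2)$.

\emph{Case 1: $|D_i|=2s_i-1$ is odd.} Then $s=s_1+s_2-1$, and $\theta_i,\theta_i'$ belong to the degree $(D_i+e,L_i)$ on $\cC_i$. Consider the equations of $\cK(f,f')$ on the full cube $2^D$. Complementing $A_1$ preserves these equations and swaps the two parities. So their solution space has dimension $2\dim\cK(f,f')$. The equations have the form \eqref{eq:system} for $\cC_1$, where $G$ is the space of functions on $2^{D_2}$, and
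\[N=\theta_2^{-1}\Omega_2\theta_2,\qquad N'=\theta_2'^{-1}\Omega_2\theta'_2.\]
Here $G^-$ is the space $\cK$ for $\cC_2$, and multiplication by $(-1)^{|A_2|}$ identifies it with $G^+$. Lemma~\ref{lem:key} and induction give $\dim\cK(f,f')\leq2^{s_1-1}2^{s_2-1}=2^{s-1}$.

\emph{Case 2: $|D_i|=2s_i$ is even.} If one $D_i$ is empty, the system is that of the other curve. So let $s_1,s_2\geq1$. Write $h=h^0+h^1$ according to the parity of $|A_1|$. On each parity class, $\theta_i$ and $\theta'_i$ belong to one of the degrees $(D_i,L_i)$ and $(D_i,L_i+e)$ on $\cC_i$. Applying $\Omega_1-\Omega_2$ to our equations yields
\[(\Omega_1^2-\Omega_2^2)(\theta_{f'}h^0)\,=\,(\Omega_1^2-\Omega_2^2)(\theta_fh^1)\,=\,0,\]
and we add these consequences to the system. The torus $T$ for $\cC_1$ rescales the two parity classes independently. We may therefore replace $\theta_fh$ by $\theta_f(h^0+\epsilon h^1)$, and $\theta_{f'}h$ by $\theta_{f'}(\epsilon h^0+h^1)$. The added equations are not affected. At $\epsilon=0$ the system decouples. The part for $h^0$ is
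\[
\Omega_1(\theta_fh^0)=\Omega_2(\theta_fh^0)=0,\qquad M_1h^0=M_2h^0,\qquad\text{where } M_i=\theta_i'^{-1}\Omega_i^2\,\theta'_i.
\]
Decompose $h^0$ into eigenvectors of $M_2$. The component with eigenvalue $\lambda$ is killed by $\Omega_1\theta_1$ and by $M_1-\lambda$, both of which act on the first tensor factor. For $\lambda\neq0$, these two operators have no common kernel when $\theta_1'=\theta_1$. Hence they have none in general. Only finitely many $\lambda$ occur, so $M_1h^0=M_2h^0=0$. As $\Omega_i$ is diagonalizable, $h^0$ lies in the tensor product of the spaces $\cK$ for $\cC_1$ and $\cC_2$. The same holds for $h^1$, with $f$ and $f'$ exchanged. Thus $\dim\cK(f,f')\leq2\cdot2^{s_1-1}2^{s_2-1}=2^{s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Proposition~\ref{prop:limits} it suffices to treat the ideals $I_r$. They are prime and generated by quadrics by Lemma~\ref{lem:initial}. Let $\delta\in\TT$ be the vector of leading coefficients of $\Delta$, and put
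\[ Z\,=\,\delta^{-1}\,V(I_{\ell-r})\cap\TT.\]
This variety is irreducible of dimension $2n-2$. By \eqref{eq:dual}, each $g\in Z$ is the leading coefficient vector of a point $\tilde g\in\Delta^{-1}Y_p$ with valuation $-\omega_r$. Taking initial ideals in $\tilde g\star\Isp\subseteq I_p$ shows that $Z\subseteq\cZ(I_r)$.

The number of linearly independent quadrics in $g\star\Isp+g'\star\Isp$ is a lower semicontinuous function of the ratio $g'/g$. By \eqref{eq:bound}, Proposition~\ref{prop:count} and Lemma~\ref{lem:hilbert}, this number is at least $\dim(I_r)_2$ at the ratio of two general points of $Y_\cC$. A translate of $I_\cC$ is an initial ideal of $I_{\ell-r}$. Lifting both points, we see that their ratio is a limit of ratios of points of $Z$. Hence $I_r=g\star\Isp+g'\star\Isp$ for general $g,g'\in Z$.

Exchanging $r$ and $\ell-r$, we find $f,f'\in V(I_r)\cap\TT$ such that $I_{\ell-r}$ is the sum of the translates of $\Isp$ by $f/\delta$ and $f'/\delta$. If $g\in\cZ(I_r)$, then $gf$ and $gf'$ lie in $S^+$, so $\delta g\in V(I_{\ell-r})$. This proves $\cZ(I_r)=Z$. For constant $p$ it says that $\cZ(I_p)$ consists of the multiples of the vectors $\eta(c)$, which is the last assertion.
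\end{proof}

\section{Recovering the curve from two spinor varieties}\label{sec:converse}

In this section we prove Theorem~\ref{thm:converse}, and then Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

For a skew-symmetric matrix $z$ and $D=\{i<j<k<l\}$, put
\[ m_D(z)\,=\,(z_{ij}z_{kl},\,-z_{ik}z_{jl},\,z_{il}z_{jk}).\]
We index the entries of such triples by the three pairings of $D$. Reordering $D$ then changes $m_D$ by at most a common sign. If $x$ is a configuration on the line, the triple $m_D(x)$ of its minors has sum zero and records a cross-ratio.

We need the equations of $\overline M_{0,n}$ found by Gerritzen, Herrlich and van der Put \cite{GHP}. Suppose that a nonzero triple $\Gamma_D$ with sum zero is given for each $4$-set $D$. These triples are the projective limits of the $m_D(x)$, for some configuration $x$ of distinct points over $\KK$, if and only if
\begin{equation}\label{eq:cocycle}
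\Gamma^{12|35}\,\Gamma^{13|45}\,\Gamma^{14|25}+\Gamma^{13|25}\,\Gamma^{14|35}\,\Gamma^{12|45}\,=\,0
\end{equation}
holds after every relabeling of $[n]$. This is the multiplicative law for cross-ratios. Note that the triples $m_D(z)$ of any skew-symmetric matrix satisfy \eqref{eq:cocycle}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Scale $a$ so that $a_\emptyset=1$, and work in the chart $f_\emptyset=1$ of $S^+$, with coordinates $z_{ij}=f_{ij}$. For each $4$-set $D$, the ideal $J$ contains the quadric
\[
q_D=\langle\alpha_D,m_D(z)\rangle,\qquad\text{where}\quad\alpha_D=(a_{ij}a_{kl}-a_D,\ a_{ik}a_{jl}-a_D,\ a_{il}a_{jk}-a_D).
\]
Independence gives $\alpha_D\neq0$.

\emph{Step 1: the bound.} Fix nonzero values for the $z_{hi}$ with $h<i<j$. The quadrics $q_D$ then impose a nontrivial linear equation on any three of $z_{1j},\dots,z_{j-1,j}$. So these entries range over a linear space of dimension at most $2$. Adding one column at a time, we see that $V(J)\cap\TT$ has dimension at most $1+2(n-2)$ in the chart. As a cone it has dimension at most $2n-2$.

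Assume now that equality holds, and fix a general point $z$ on a component of that dimension. For every ordering of $[n]$, the linear spaces above have dimension exactly $2$ at $z$. Writing $\alpha_D=(\alpha_1,\alpha_2,\alpha_3)$, we define the triples
\[
\Gamma_D=\alpha_D\,m_D(z)\qquad\text{and}\qquad\Gamma'_D=(\alpha_2-\alpha_3,\ \alpha_3-\alpha_1,\ \alpha_1-\alpha_2),
\]
where the product is entrywise. Both have sum zero. Both are nonzero, since $\Gamma'_D=0$ would force the pfaffian of $z$ on $D$ to vanish. So each has at most one zero entry.

\emph{Step 2: $\Gamma$ and $\Gamma'$ satisfy \eqref{eq:cocycle}.} Multiplying $a$ by an element of $T$ only rescales each $\alpha_D$. We may thus assume $a_{i5}=1$ for $i\leq4$. For distinct $h,i\in[4]$, put $b_{hi}=a_{[4]\setminus\{h,i\}}$ and $\beta_h=a_{[5]\setminus\{h\}}$. Up to sign, the quadric $q_{[5]\setminus\{h\}}$ equals $\sum_iM_{hi}z_{i5}$, where
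\[M_{hi}=(b_{hi}-\beta_h)\,z^*_{hi},\qquad M_{hh}=0.\]
Here $z^*$ is the Hodge dual of the upper left $4\times4$ block of $z$. It is skew-symmetric with nonzero off-diagonal entries. The matrix $M$ has rank $2$. The vanishing of its principal minor on $\{2,3,4\}$ says that
\[\alpha^{12|35}\,\alpha^{13|45}\,\alpha^{14|25}\,=\,\alpha^{13|25}\,\alpha^{14|35}\,\alpha^{12|45}.\]
This is \eqref{eq:cocycle} for $\Gamma$. For $\Gamma'$, the relation \eqref{eq:cocycle} reads
\begin{equation}\label{eq:slope}
(a_{23}-a_{12})(a_{34}-a_{13})(a_{24}-a_{14})\,=\,(a_{23}-a_{13})(a_{34}-a_{14})(a_{24}-a_{12}).
\end{equation}
This is the relation among the six slopes of a plane quadrangle; compare \cite{Mar}. Replacing $a$ by $b$ swaps its two sides and negates both. So it is enough to prove it for $b$.

Write $M_{hi}=\det(u_h,u'_i)$ with $u_h,u_i'\in\kk^2$. No row of $M$ vanishes, so $u_h\neq0$. Since $M_{hh}=0$, we have $u'_h=\lambda_hu_h$, and the $\lambda_h$ are not all zero. The matrix $(\lambda_hM_{hi})$ is skew-symmetric, which means that
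\begin{equation}\label{eq:lambda}
b_{hi}(\lambda_h-\lambda_i)\,=\,\beta_h\lambda_h-\beta_i\lambda_i.
\end{equation}
If the $\lambda_h$ were all equal, then so would be the $\beta_h=a_{h5}\,a_{[5]\setminus\{h\}}$. That contradicts independence in the quartet degree $([4],\{5\})$. Summing \eqref{eq:lambda} around the triangle $1,i,j$ gives
\[(b_{ij}-b_{1i})(\lambda_i-\lambda_1)\,=\,(b_{ij}-b_{1j})(\lambda_j-\lambda_1)\qquad\text{for }2\leq i<j\leq4.\]
These are three linear equations with a nonzero solution $(\lambda_i-\lambda_1)_{i=2,3,4}$. The vanishing of their determinant is \eqref{eq:slope} for $b$.

\emph{Step 3: lifting.} Choose $x$ and $y$ over $\KK$ whose triples have the limits $\Gamma_D$ and $\Gamma'_D$. Put $p'_{ij}=x_{ij}y_{ij}/z_{ij}$. The triple $\Gamma_D\Gamma'_D/m_D(z)=\alpha_D\Gamma'_D$ is nonzero, so it is the projective limit of $m_D(p')$. Its entries sum to zero. Hence the leading coefficients of $p'$ annihilate the initial forms of all three-term Pl\"ucker quadrics for the weight $w=\val p'$. In particular, $w$ lies in the tropical Grassmannian.

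For any weight in the tropical Grassmannian, these initial forms generate the initial ideal of the Pl\"ucker ideal, and this ideal is prime of dimension $2n-3$. Indeed, by \cite[\S 4]{SpSt} the quadrics are a Gr\"obner basis for a term order compatible with the weight, and the initial ideal degenerates further to a toric prime. So the leading coefficients of $p'$ lift: there is a $2\times n$ matrix $p$ over $\KK$ such that each $p_{ij}/p'_{ij}$ reduces to $1$. After applying ${\rm SL}_2(\KK)$ to $p$, and rescaling the columns of $p$ and $y$ simultaneously, the columns of $p$ are $(1,p_i)$.

Now $\tilde z_{ij}=x_{ij}y_{ij}/p_{ij}$ reduces to $z_{ij}$. By \eqref{eq:okada}, the vector $\Psi(x)\eta(y)$ reduces to the vector of subpfaffians of $z$, which lies in $\TT$. So $y\in\mathcal G(p)$, and the limit $I$ of $I_{p,y}$ is a stable Cox ideal.

\emph{Step 4: comparing $I$ and $J$.} The elements $f_{ij}x_{ij}/\tilde z_{ij}$ satisfy the Pl\"ucker relations modulo $I_{p,y}$. The limits of these relations are the quadrics $\langle\Gamma_D/m_D(z),m_D\rangle=q_D$. Thus $I$ contains the $q_D$. They arise from the initial forms of the Pl\"ucker quadrics for the weight $\val x$ by rescaling the variables. So they cut out an integral scheme of dimension $2n-3$ in our chart of $S^+$. Both $I$ and $J$ define closed subschemes of it of the same dimension. Hence $I$ and $J$ agree after inverting $f_\emptyset$.

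The hypotheses on $a$ are invariant under $f_B\mapsto f_{B+C}$. Therefore, after inverting any one variable $f_C$, the ideal $J$ becomes a prime that contains no monomial. Such a prime is determined by its further localization at $f_\emptyset$, so it agrees with the localization of $I$. This proves that $I$ is the saturation of $J$.

\emph{Step 5: the smooth case.} Suppose that the four monomials of each quartet degree take distinct values at $a$. Then $\Gamma_D$ and $\Gamma'_D$ have no zero entries. We can then choose $x$, $y$ and $p$ over $\kk$, and $I=I_X$. Conversely, any two monomials of a quartet degree are linearly independent modulo $I_X$, by Lemmas~\ref{lem:hilbert} and~\ref{lem:exchange}. If two of the four values agreed, then $J$ would contain a nonzero quadric of that degree with at most two terms.
\end{proof}

\begin{remark}
Up to sign, $\alpha_D\Gamma'_D$ is the triple of the four points $0,\alpha_1,\alpha_2,\alpha_3$. So the stable limit of $p$ can be read off from $a$. Its cross-ratio on $\{i,j,k,l\}$ is that of the four numbers $a_\emptyset a_{ijkl}$, $a_{ij}a_{kl}$, $a_{ik}a_{jl}$, $a_{il}a_{jk}$.
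\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Theorem~\ref{thm:two}. For the other, translate $I$ so that $I=\Isp+a\star\Isp$. By the hypothesis on the Hilbert function, $I$ has two linearly independent quadrics in each quartet degree, so the two translates are independent. Also, $I$ is a prime of dimension $2n-2$ that contains no variable. So $I$ is saturated and $V(I)\cap\TT$ has dimension $2n-2$. Now Theorem~\ref{thm:converse} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) follows from Proposition~\ref{prop:limits} and Theorem~\ref{thm:two}. For (b), let $J\subseteq I$ be the sum of the two translates. If they are independent, then by Theorem~\ref{thm:converse} the saturation of $J$ is a prime of dimension $2n-2$ contained in $I$, so it equals $I$.

If they are dependent, then $J$ is one-dimensional in some quartet degree, while $I$ is two-dimensional there. After a relabeling $f_B\mapsto f_{B+C}$, this degree is $(D,\emptyset)$. Multiplication by a power of $f_\emptyset$ maps $P_{(D,\emptyset)}$ onto a full graded component of $P$. Since both summands of $J$ are prime, $J$ is one-dimensional in that component as well. So saturating does not enlarge $J$ in degree $(D,\emptyset)$.
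\end{proof}

\begin{example}\label{ex:big}
Let $a_B=2$ if $|B\cap\{1,2\}|$ is odd, and $a_B=1$ otherwise. Then $\Isp$ and $a\star\Isp$ are distinct but not independent. Their sum vanishes on the subpfaffians of every skew-symmetric matrix whose block $\{1,2\}\times\{3,\dots,n\}$ has rank one. This gives a subvariety of $\TT$ of dimension $\binom{n-2}{2}+n+1$, which exceeds $2n-2$ for all $n\geq5$.
\end{example}

Corollary~\ref{cor:main}(b) describes exactly the pairs $(g,g')$ that cut out the right projective scheme. For equality of the ideals themselves we have shown that a dense open set of pairs works, but we have not determined that set. In particular, we do not know whether one can take $g=1$ for every $y\in\mathcal G(p)$, and not only for general $y$.

\end{document}
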